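\documentclass[reqno,10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ej}[teo]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\mm}{\mathbf{m}}

\title{Norm convergence of polynomial averages in arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the ergodic averages of a sequence of unitary operators which is polynomial in the sense of Leibman converge strongly, whatever group the operators generate. Walsh proved this for the mirror image of Leibman's definition. Outside nilpotent groups the two notions are different.
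\end{abstract}

\maketitle

\section{Introduction}

For a map $g$ from an abelian group to an arbitrary group, write
$$L_mg(n):=g(n)^{-1}g(n+m).$$
Leibman \cite{L1} calls $g$ polynomial if a fixed number of these operators, with arbitrary steps, always turns $g$ into the identity. Our main result is the mean ergodic theorem for such maps.

\begin{teo}
\label{main}
Let $\Lambda$ be a subgroup of $\Q^r$ and let $g$ be a map from $\Lambda$ to the unitary group of a Hilbert space $\HH$. Suppose that for some $d$ we have $L_{m_0}\cdots L_{m_d}g\equiv 1$ for all $m_0,\ldots,m_d\in\Lambda$. Then, for every $u\in\HH$ and every F{\o}lner sequence $(\Phi_N)$ in $\Lambda$, the averages
\begin{equation}
\label{averages}
\frac{1}{|\Phi_N|}\sum_{n\in\Phi_N}g(n)u
\end{equation}
converge in norm, to a limit which does not depend on $(\Phi_N)$.
\end{teo}

Nothing is assumed about the group generated by the values of $g$. For $\Lambda=\Z$ and $\Phi_N=\{1,\ldots,N\}$, this is the conjecture of Bergelson and Leibman \cite{BL} on polynomial sequences of unitary operators, read with Leibman's definition.

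\subsection{Historical background}

The case $d=1$ is von Neumann's theorem. For $g(n)=U^{p(n)}$, with $p$ an integer polynomial, the result follows from the spectral theorem and Weyl's equidistribution theorem. This case underlies Furstenberg's proof \cite{Fur} of the recurrence theorem found independently by S\'ark\"ozy \cite{Sar}. Bergelson and Leibman \cite{BL} proved convergence for polynomial sequences in nilpotent groups of unitary operators, and conjectured that nilpotency is unnecessary.

\medskip
The word \emph{polynomial} has three readings, which agree in nilpotent groups and disagree in general. The first is the one above, and we call such maps \emph{left polynomial}. The second uses the operators
$$R_mg(n):=g(n)g(n+m)^{-1},$$
and gives the \emph{right polynomial} maps. For these, convergence was proved by Walsh \cite[Theorem 5.2]{W}, by the method with which he established the norm convergence of nilpotent multiple ergodic averages. It was not known at the time whether any non-nilpotent examples exist. Due\~nez and Iovino \cite{DI}, who recast Walsh's argument in model theoretic terms, later found a quadratic sequence generating the lamplighter group $\Z\wr\Z$. Quadratic maps in general were analysed by Jamneshan and Thom \cite{JT}.

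\medskip
The lamplighter group already separates the two notions (Example \ref{lamp}). Since $g$ is left polynomial exactly when $g^{-1}$ is right polynomial, Walsh's theorem shows that the \emph{adjoints} of the operators in (\ref{averages}) converge strongly. For (\ref{averages}) itself this gives only weak convergence. His proof does not carry over either, because it passes from $g$ to $R_mg$, and for a left polynomial $g$ this need not be polynomial in any sense. To our knowledge, norm convergence has not been established before.

\medskip
The third reading, from \cite{L0}, asks only that some power of the single operator $L_1$ annihilate $g$. With this reading the conjecture is false, even for weak convergence and in degree two (Example \ref{onestep}). All three forms of the conjecture are therefore now decided.

\medskip
We should also say what is not done here. The most important problem left open by \cite{W} is the Furstenberg--Bergelson--Leibman conjecture, that nilpotent multiple ergodic averages converge almost everywhere. See \cite{Song} and \cite{OA} for recent progress on it. The present paper does not settle any case of that conjecture. It concerns norm convergence and a single vector.

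\subsection{Overview of the proof}

We argue by induction on the degree. The starting point, in \S\ref{algebra}, is that the derivatives $L_mg$ of a left polynomial map are polynomial \emph{on both sides}.

\medskip
In \S\ref{commuting} we prove a substitute for Weyl's theorem for such two-sided maps. Weyl's theorem says that a polynomial phase is either periodic or has mean zero on every progression. Our substitute says that the projection onto periodic behaviour commutes with its conjugate by any two-sided polynomial map. The proof uses only the finite difference identity and Szemer\'edi's theorem, so it needs no information about the group. The idea of showing, by induction on the degree, that polynomial limits behave like projections goes back to Bergelson, Furstenberg and McCutcheon \cite{BFM}. Their argument relies on a chain condition for subgroups, which we do not have.

\medskip
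In \S\ref{convergence} we apply this to the derivatives of $g$. Roughly speaking, the result is a symmetry between any two times $i$ and $j$. The part of the orbit at time $i$ that can be predicted from time $j$ equals the part at time $j$ that can be predicted from time $i$. We average $i$ over one F{\o}lner set and $j$ over another, and find that the two ergodic averages agree. The relative size of the two sets plays no role, which gives the Cauchy property.

\medskip
Section \ref{further} gives information on the limit and an optimal recurrence theorem for two-sided sequences. The examples are collected in an appendix.

\section{Polynomial maps and extrapolation}
\label{algebra}

In this section $\Gamma$ is any abelian group and $G$ is any group. We write $g^{-1}$ for the map $n\mapsto g(n)^{-1}$ and $\E_{x\in A}$ for the average over a finite set $A$. Hilbert spaces are complex.

\begin{defi}
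A map $g:\Gamma\to G$ has left degree $\le 0$, and also right degree $\le0$, if it is constant. For $d\ge1$, it has \emph{left degree} $\le d$ if every $L_mg$ has left degree $\le d-1$, and \emph{right degree} $\le d$ if every $R_mg$ has right degree $\le d-1$. It has \emph{two-sided degree} $\le d$ if both conditions hold.
\end{defi}

The hypothesis of Theorem \ref{main} is that $g$ has left degree $\le d$. Each of these conditions is a system of identities, so it passes to direct products, homomorphic images and ultraproducts.

\begin{lema}
\label{basic}
Let $g:\Gamma\to G$.
\begin{enumerate}[(i)]
\item A bound on the left or right degree of $g$ is inherited by $n\mapsto c\,g(\varphi(n)+b)\,c'$, for any $c,c'\in G$, any $b\in\Gamma$ and any homomorphism $\varphi$ from an abelian group to $\Gamma$.
\item $g$ has left degree $\le d$ if and only if $g^{-1}$ has right degree $\le d$.
\item Let $d\ge1$ and $a,b\in\Gamma$. If $g$ has left degree $\le d$, then $n\mapsto g(n+a)^{-1}g(n+b)$ has two-sided degree $\le d-1$. If $g$ has right degree $\le d$, the same holds for $n\mapsto g(n+a)g(n+b)^{-1}$.
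\end{enumerate}
\end{lema}

\begin{proof}
Part (i) follows by induction, since a derivative of the new map is obtained from a derivative of $g$ by a substitution of the same kind.

\medskip
We prove (ii) by induction on $d$, the case $d=0$ being clear. Let $\mathcal F$ be the family of all maps $n\mapsto g(n+a)^{-1}g(n+b)$. These are the translates of the maps $L_mg=R_m(g^{-1})$. So $g$ has left degree $\le d$ if and only if every member of $\mathcal F$ has left degree $\le d-1$. Likewise $g^{-1}$ has right degree $\le d$ if and only if every member has right degree $\le d-1$. Since $\mathcal F$ is closed under inversion, the induction hypothesis makes these two conditions equivalent. This proves (ii) and the first half of (iii). For the second half, apply the first to $g^{-1}$.
\end{proof}

The next lemma turns information about most values of a polynomial orbit into information about every value.

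\begin{lema}[Extrapolation]
\label{extra}
Let $d\ge1$, let $h:\Gamma\to U(\HH)$ have left degree $\le d-1$, and let $v,v'\in\HH$. Put $\delta(n):=\|h(n)v-v'\|$. Then for all $n,t_1,\ldots,t_d\in\Gamma$,
\begin{equation}
\label{cube}
\delta(n)\le\sum_{\omega\in\{0,1\}^d\setminus\{0\}}\delta(n+\omega_1t_1+\ldots+\omega_dt_d).
\end{equation}
In particular:
\begin{enumerate}[(i)]
\item if $\delta$ vanishes at $n+t,n+2t,\ldots,n+dt$, then it vanishes at $n$;
\item $\sup_n\delta(n)\le2^d\,\mm(\delta)$ for every invariant mean $\mm$ on $\Gamma$.
\end{enumerate}
\end{lema}

\begin{proof}
If $d=1$ then $\delta$ is constant. If $d\ge2$, put
$$\delta'(n):=\|L_{t_d}h(n)v-v\|=\|h(n+t_d)v-h(n)v\|.$$
By the triangle inequality,
$$\delta(n)\le\delta(n+t_d)+\delta'(n),\qquad\delta'(x)\le\delta(x)+\delta(x+t_d).$$
Bound $\delta'(n)$ by the induction hypothesis for $L_{t_d}h$, and apply the second inequality to each resulting term. This gives (\ref{cube}). For (i) take every $t_i$ equal to $t$. For (ii) apply $\mm$ to (\ref{cube}) in each of $t_1,\ldots,t_d$ in turn.
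\end{proof}

\section{Commuting projections}
\label{commuting}

We use Szemer\'edi's theorem \cite{Sz} in the following form. For every $k$ and $\varepsilon>0$ there is an integer $M$ such that every subset of $\{1,\ldots,M\}$ with at least $\varepsilon M$ elements contains a $k$-term arithmetic progression with positive difference.

\begin{prop}
\label{commute}
Let $(S^a)_{a\in\Gamma}$ be a unitary representation of a divisible abelian group $\Gamma$, and let $P$ be the orthogonal projection onto its invariant vectors. Let $h$ be a unitary operator on the same space such that
$$a\mapsto h_a:=S^ahS^{-a}$$
has two-sided degree $\le d$. Then $P$ commutes with $hPh^{-1}$.
\end{prop}

\begin{proof}
If $d=0$ then $h$ commutes with every $S^a$, so $hPh^{-1}=P$. Let $d\ge1$ and assume the result for $d-1$. Consider the projections
$$\Pi_a:=h_aPh_a^{-1}=S^a\Pi_0S^{-a}.$$
By Lemma \ref{basic}(iii), the induction hypothesis applies to $h_a^{-1}h_b$. Conjugating its conclusion by $h_a$, we see that $\Pi_a$ and $\Pi_b$ commute, for all $a,b\in\Gamma$.

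\medskip
A vector $\xi$ lies in the range of $\Pi_a$ if and only if $h_a^{-1}\xi$ is invariant, that is,
$$h_{a+s}h_a^{-1}\xi=S^s\xi\qquad\text{for all }s\in\Gamma.$$
For fixed $s$, the map $a\mapsto h_{a+s}h_a^{-1}$ has left degree $\le d-1$, by the second half of Lemma \ref{basic}(iii). Lemma \ref{extra}(i), with $v=\xi$ and $v'=S^s\xi$, therefore gives
\begin{equation}
\label{closure}
\Pi_{a+t}\Pi_{a+2t}\cdots\Pi_{a+dt}\le\Pi_a\qquad\text{for all }a,t\in\Gamma.
\end{equation}
We can iterate this with steps $t$ and $-t$. Thus a vector fixed by the projections at $d$ consecutive terms of a progression is fixed by the projections at all of its terms.

\medskip
Let $w$ be an invariant unit vector, let $s\in\Gamma$ and let $\varepsilon>0$. Take $M$ from Szemer\'edi's theorem with $k=d+1$. Since $\Gamma$ is divisible, $s=M!\,t$ for some $t\in\Gamma$. Consider the commuting projections
$$Q_j:=\Pi_{jt}(1-\Pi_{jt+s}),\qquad1\le j\le M.$$
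Suppose $j,j+l,\ldots,j+dl$ lie in $\{1,\ldots,M\}$, with $l\ge1$. Then $l$ divides $M!$, so $jt+s$ is a term of the progression through $jt$ with step $lt$. By the previous paragraph,
$$Q_jQ_{j+l}\cdots Q_{j+dl}=0.$$
Hence on each nonzero joint eigenspace of the $Q_j$, the set of $j$ for which $Q_j=1$ contains no $(d+1)$-term progression. It follows that $\sum_jQ_j\le\varepsilon M$.

\medskip
Since $w$ is invariant, $\langle Q_jw,w\rangle=\|(1-\Pi_s)\Pi_0w\|^2$ for every $j$. This quantity is therefore at most $\varepsilon$. As $\varepsilon$ was arbitrary, $\Pi_s\Pi_0w=\Pi_0w$ for all $s\in\Gamma$. Using this first for $-s$ and then for $s$, we get
$$S^s\Pi_0w=S^s\Pi_{-s}\Pi_0w=\Pi_0\Pi_sw=\Pi_s\Pi_0w=\Pi_0w.$$
So $\Pi_0$ preserves the range of $P$. Being self-adjoint, it commutes with $P$.
\end{proof}

\section{Norm convergence for left polynomial maps}
\label{convergence}

From now on $\Lambda$ and $\HH$ are as in Theorem \ref{main}. The theorem is trivial in degree $0$. We fix $d\ge1$, assume it for maps of left degree $\le d-1$, and fix $g:\Lambda\to U(\HH)$ of left degree $\le d$.

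\subsection{A Hilbert space of orbits}
\label{space}

Fix an invariant mean $\mm$ on $\Lambda$. Give the bounded maps $\xi:\Lambda\to\HH$ the semi-inner product
$$\langle\xi,\eta\rangle:=\mm\big(n\mapsto\langle\xi(n),\eta(n)\rangle\big),$$
and let $\BB$ be the Hilbert space obtained by discarding null vectors and completing. We identify a vector of $\HH$ with the corresponding constant map.

\medskip
The group $\Lambda$ acts unitarily on $\BB$ by $S^a\xi(n):=\xi(n+a)$. A map $h:\Lambda\to U(\HH)$ acts on $\BB$ by pointwise multiplication, and $h_a:=S^ahS^{-a}$ is multiplication by $h(\cdot+a)$. Let $P_q$ be the projection onto the vectors invariant under $q\Lambda$. By von Neumann's theorem, $\E_{t\in\Phi_N}S^{qt}\to P_q$ strongly for every F{\o}lner sequence.

\medskip
Call $z:\Lambda\to\HH$ \emph{$q$-periodic} if it is constant on the cosets of $q\Lambda$. There are at most $q^r$ of these, and
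\begin{equation}
\label{periodic}
\|z\|^2=\E_{a\in\Lambda/q\Lambda}\|z(a)\|^2.
\end{equation}
So for fixed $q$, convergence of $q$-periodic maps in $\BB$ is the same as uniform convergence. Let $\MM\subset\BB$ be the closure of the set of all periodic maps. It is invariant under the shifts. If $z\in\MM$, then $P_qz$ is $q$-periodic and $P_{q!}z\to z$ as $q\to\infty$.

\medskip
The induction hypothesis enters only through the following lemma.

\begin{lema}
\label{lower}
Let $h:\Lambda\to U(\HH)$ have left degree $\le d-1$, and let $(\Phi_N)$ be a F{\o}lner sequence.
\begin{enumerate}[(i)]
\item If $z$ is $q$-periodic, then $\E_{t\in\Phi_N}S^{qt}(hz)$ converges uniformly on $\Lambda$ to a $q$-periodic map.
\item $P_qh\MM\subset\MM$ for every $q$.
\item If $z,z'$ are periodic, then $\E_{n\in\Phi_N}\langle h(n)z(n),z'(n)\rangle\to\langle hz,z'\rangle$.
\end{enumerate}
\end{lema}

\begin{proof}
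For each representative $a$ of $\Lambda/q\Lambda$, apply the induction hypothesis to the map $t\mapsto h(a+qt)$ and the vector $z(a)$. Arbitrary translates of the sets $\Phi_N$ again form a F{\o}lner sequence, so the convergence is uniform over translates. This is (i).

\medskip
For (ii), let $z$ be $q'$-periodic, where we may assume that $q$ divides $q'$. Then $P_{q'}(hz)$ is periodic by (i), and $P_q(hz)=P_qP_{q'}(hz)$. The general case follows by continuity.

\medskip
For (iii), let $q$ be a common period and put $\phi(n):=\langle h(n)z(n),z'(n)\rangle$. By (i), certain averages of translates of $\phi$ converge uniformly to a periodic function. Both $\mm(\phi)$ and the limit of $\phi$ along any F{\o}lner sequence must equal the mean of that function.
\end{proof}

Define contractions $V:\MM\to\BB$ and $K:\MM\to\MM$ by
$$Vz:=P_1(gz),\qquad K:=V^*V.$$

\begin{lema}
\label{VK}
\begin{enumerate}[(i)]
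\item For every periodic $z$ and every F{\o}lner sequence,
$$\limsup_{N\to\infty}\big\|\E_{n\in\Phi_N}g(n)z(n)\big\|\le\|Vz\|.$$
\item For all $z\in\MM$ and $q\ge1$, we have $P_qg^{-1}Vz=P_qKz$.
\end{enumerate}
\end{lema}

\begin{proof}
Part (i) is van der Corput's inequality. For a finite set $F\subset\Lambda$, the F{\o}lner property and convexity bound the square of the left side by
$$\limsup_{N\to\infty}\E_{n\in\Phi_N}\big\|\E_{t\in F}\,g(n+t)z(n+t)\big\|^2.$$
After expanding, Lemmas \ref{basic}(iii) and \ref{lower}(iii) show that this equals $\|\E_{t\in F}S^t(gz)\|^2$. Now let $F$ run through a F{\o}lner sequence.

\medskip
For (ii), Lemma \ref{lower}(ii) shows that
$$P_qg^{-1}Vz=\lim_{N\to\infty}\E_{m\in\Phi_N}P_q(g^{-1}g_m)S^mz$$
belongs to $\MM$. Let $P_{\MM}$ be the projection onto $\MM$. It commutes with $P_q$, and $Kz=P_{\MM}g^{-1}Vz$. Hence $P_qKz=P_{\MM}P_qg^{-1}Vz=P_qg^{-1}Vz$.
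\end{proof}

\subsection{A symmetry between two times}
\label{symmetry}

Lemma \ref{VK}(i) takes care of the kernel of $K$, so we turn to its range. Fix $z_0\in\MM$ and put
$$w:=Vz_0,\qquad z:=Kz_0.$$
For $m\in\Lambda$ and $q\ge1$ define
\begin{equation}
\label{ydef}
y_{m,q}:=P_qg^{-1}S^m(gz),\qquad\Delta_q(m):=\big\|g\,y_{m,q}-S^m(g\,y_{-m,q})\big\|.
\end{equation}
By Lemma \ref{lower}(ii), $y_{m,q}$ is a $q$-periodic map. Its norm is at most $\|z\|$.

\medskip
We need $\Delta_{q!}(m)$ to be small for large $q$, even when $m$ is chosen after $q$.

\begin{prop}
\label{sym}
Let $\UU$ be a nonprincipal ultrafilter on $\mathbb N$, and let $(\pi_k)$ be finitely supported probability measures on $\Lambda$. Then
$$\lim_{q\to\infty}\lim_{k\to\UU}\int\Delta_{q!}(m)^2\,d\pi_k(m)=0.$$
\end{prop}

\begin{proof}
Let $\BB^{\UU}$ be the Hilbert space ultrapower of $\BB$, and let $\Lambda^{\UU}$ be the ultrapower of $\Lambda$. The operators $g$ and $P_q$ act on $\BB^{\UU}$ coordinatewise, and so does $S^m$ for $m=(m_k)\in\Lambda^{\UU}$. The subgroup
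$$\Gamma:=\bigcap_{q\ge1}q\Lambda^{\UU}$$
is divisible, because $\Lambda^{\UU}$ is torsion-free. Let $P$ be the projection onto the $\Gamma$-invariant vectors of $\BB^{\UU}$. It commutes with every $S^m$.

\medskip
We claim that
\begin{equation}
\label{limitP}
P_{q!}\to P\quad\text{strongly on }\BB^{\UU}.
\end{equation}
The projections $P_{q!}$ increase, and they are bounded above by $P$ since $\Gamma\subset q!\Lambda^{\UU}$. If (\ref{limitP}) fails, there are a $\Gamma$-invariant vector $\xi=(\xi_k)$ and $\varepsilon>0$ with $\|\xi-P_{q!}\xi\|>\varepsilon$ for all $q$. Let $q_k$ be the largest $q\le k$ with $\|\xi_k-P_{q!}\xi_k\|>\varepsilon$. It is defined for $\UU$-most $k$ and tends to infinity along $\UU$. By von Neumann's theorem there is $a_k\in q_k!\,\Lambda$ with $\|\xi_k-S^{a_k}\xi_k\|>\varepsilon$. Then $(a_k)$ is an element of $\Gamma$ which moves $\xi$, a contradiction.

\medskip
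For $m\in\Lambda^{\UU}$ put $\Pi_m:=g_mPg_m^{-1}=S^m\Pi_0S^{-m}$, and let $h:=g^{-1}g_m$. By Lemma \ref{basic}(iii), the map $a\mapsto S^ahS^{-a}$ has two-sided degree $\le d-1$ on $\Gamma$. Indeed, the required identities hold in each coordinate $k$ and at each point of $\Lambda$. Proposition \ref{commute} shows that $P$ commutes with $hPh^{-1}$. Conjugating by $g$, we obtain
\begin{equation}
\label{PiPi}
\Pi_0\Pi_m=\Pi_m\Pi_0.
\end{equation}

We apply both sides to $w$, which is invariant under all of $\Lambda^{\UU}$. By (\ref{limitP}) and Lemma \ref{VK}(ii), $Pg^{-1}w=\lim_qP_{q!}z=z$. Hence $\Pi_mw=S^m(gz)$. Writing $y_{m,q}$ for $(y_{m_k,q})_k$, we get
\begin{align*}
\Pi_0\Pi_mw&=gPg^{-1}S^m(gz)=\lim_{q\to\infty}g\,y_{m,q!},\\
\Pi_m\Pi_0w&=S^m\Pi_0\Pi_{-m}w=\lim_{q\to\infty}S^m(g\,y_{-m,q!}).
\end{align*}
So (\ref{PiPi}) gives, for every sequence $(m_k)$ in $\Lambda$,
\begin{equation}
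\label{pointmass}
\lim_{q\to\infty}\lim_{k\to\UU}\Delta_{q!}(m_k)=0.
\end{equation}

It remains to pass from points to measures. Let $Y$ be the closure of the set $\{(\Delta_{q!}(m))_{q\ge1}:m\in\Lambda\}$ in the compact metrizable space $[0,2\|z\|]^{\mathbb N}$. By (\ref{pointmass}), every point $(x_q)$ of $Y$ is a null sequence. The images of the $\pi_k$ converge weakly along $\UU$ to a probability measure $\pi$ on $Y$. The inner limit in the proposition is then $\int_Yx_q^2\,d\pi$, which tends to $0$ by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $(\Phi_k)$ and $(\Psi_k)$ be any two F{\o}lner sequences and let $\UU$ be a nonprincipal ultrafilter. For a periodic map $x$ put
$$\mathcal N(x):=\lim_{k\to\UU}\big\|\E_{i\in\Phi_k}g(i)x(i)-\E_{j\in\Psi_k}g(j)x(j)\big\|.$$
By Lemma \ref{VK}(i), $\mathcal N(x)\le2\|Vx\|$. So $\mathcal N$ extends to a continuous seminorm on $\MM$, which vanishes on $\ker V=\ker K$. Since $K$ is self-adjoint, the range of $K^2$ is dense in $(\ker K)^{\perp}$. We will show that $\mathcal N$ vanishes on that range as well. In the notation of \S\ref{symmetry}, this means showing that $\mathcal N(Kz)=0$.

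\medskip
Fix $q$, and for $i,j\in\Lambda$ put
$$D(i,j):=\big\|g(i)\,y_{j-i,q}(i)-g(j)\,y_{i-j,q}(j)\big\|.$$
This function is bounded, by (\ref{periodic}). Fix $m$ and write $h(n):=g(n+m)^{-1}g(n)$, so that
$$D(n,n+m)=\big\|h(n)\,y_{m,q}(n)-y_{-m,q}(n+m)\big\|.$$
By Lemma \ref{lower}(i), the F{\o}lner averages of $D(n+qt,n+qt+m)^2$ over $t$ converge, uniformly in $n$, to a $q$-periodic function $\sigma(n)$. By (\ref{ydef}), the mean of $\sigma$ is $\Delta_q(m)^2$.

\medskip
On the coset $n+q\Lambda$, the vectors $y_{m,q}(\cdot)$ and $y_{-m,q}(\cdot+m)$ are constant. So Lemma \ref{extra}(ii) applies to $t\mapsto h(n+qt)$, and with the Cauchy--Schwarz inequality it gives
$$D(n,n+m)^2\le4^d\sigma(n)\qquad\text{for \emph{every} }n\in\Lambda.$$
If $A$ is a set of representatives for $\Lambda/q\Lambda$, we conclude that
$$\E_{a\in A}D(i+a,j+a)^2\le4^d\Delta_q(j-i)^2\qquad\text{for all }i,j\in\Lambda.$$
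Let $\pi_k$ be the distribution of $j-i$ for $(i,j)$ uniform in $\Phi_k\times\Psi_k$. Averaging the last inequality and using the F{\o}lner property,
\begin{equation}
\label{Dbound}
\lim_{k\to\UU}\E_{i\in\Phi_k}\E_{j\in\Psi_k}D(i,j)^2\le4^d\lim_{k\to\UU}\int\Delta_q^2\,d\pi_k.
\end{equation}

We now compute the averages of the two terms in $D(i,j)$. By (\ref{ydef}),
$$\E_{j\in\Psi_k}y_{j-i,q}=P_qg^{-1}S^{-i}\,\E_{j\in\Psi_k}S^j(gz).$$
The last average converges to the invariant vector $Vz$. So the left side converges in $\BB$, uniformly in $i$, to $P_qg^{-1}Vz$, which equals $P_qKz$ by Lemma \ref{VK}(ii). All these maps are $q$-periodic, and therefore
$$\sup_{i\in\Lambda}\big\|\E_{j\in\Psi_k}y_{j-i,q}(i)-(P_qKz)(i)\big\|\to0.$$
In the same way, $\E_{i\in\Phi_k}y_{i-j,q}(j)\to(P_qKz)(j)$ uniformly in $j$. Hence (\ref{Dbound}) implies
$$\mathcal N(P_qKz)^2\le4^d\lim_{k\to\UU}\int\Delta_q^2\,d\pi_k.$$
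Replace $q$ by $q!$ and let $q\to\infty$. Proposition \ref{sym} gives $\mathcal N(Kz)=0$.

\medskip
Thus $\mathcal N$ vanishes on $\MM$, and in particular at every constant $u\in\HH$. Since $\UU$ was arbitrary,
$$\big\|\E_{i\in\Phi_k}g(i)u-\E_{j\in\Psi_k}g(j)u\big\|\to0$$
for any two F{\o}lner sequences. Applied to two subsequences of a given F{\o}lner sequence, this shows that the averages (\ref{averages}) form a Cauchy sequence. It also shows that the limit does not depend on the F{\o}lner sequence. This closes the induction. \qed

\section{Further results}
\label{further}

Write $A_gu$ for the limit in Theorem \ref{main}. If $g$ is right polynomial, the limit operator in Walsh's theorem is $A_{g^{-1}}^*$. So what follows also gives information on his limit, which his method does not describe.

\medskip
First, van der Corput's inequality loses nothing for left polynomial maps.

\begin{teo}
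\label{vdc}
For every left polynomial $g:\Lambda\to U(\HH)$ and every F{\o}lner sequence,
$$A_g^*A_g=\lim_{N\to\infty}\E_{m\in\Phi_N}A_{L_mg}$$
in the weak operator topology.
\end{teo}

\begin{proof}
By Theorem \ref{main}, $\E_{m\in\Phi_N}S^m(gu)$ converges uniformly on $\Lambda$ to the constant $A_gu$. Thus
\begin{equation}
\label{constant}
P_1(gu)=A_gu\quad\text{in }\BB.
\end{equation}
It follows that $\|A_gu\|^2=\lim_N\E_{m\in\Phi_N}\langle S^m(gu),gu\rangle$, and $\langle S^m(gu),gu\rangle=\langle A_{L_mg}u,u\rangle$. Now polarize.
\end{proof}

On a divisible group the limit of a two-sided map is explicit. Let $E_h$ be the projection onto the space of those $u$ for which $h(n)u$ does not depend on $n$.

\begin{teo}
\label{weyl}
If $h:\Q^r\to U(\HH)$ has finite two-sided degree, then $A_h=h(0)E_h$. Consequently, for every left polynomial $g:\Q^r\to U(\HH)$,
$$A_g^*A_g=\lim_{N\to\infty}\E_{m\in\Phi_N}\,g(0)^{-1}g(m)E_{L_mg}$$
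in the weak operator topology.
\end{teo}

\begin{proof}
We may assume $h(0)=1$. Apply Proposition \ref{commute} in $\BB$, with $\Gamma=\Q^r$ and $P=P_1$. For $u\in\HH$, the vector $hu$ lies in the range of $hP_1h^{-1}$. Hence so does $P_1(hu)$, which by (\ref{constant}) is the constant $A_hu$. In other words, $h^{-1}A_hu$ is invariant. By (\ref{constant}) applied to $h^{-1}$, it equals a constant $v$.

\medskip
Thus $\|h(n)v-A_hu\|$ has mean zero, and by Lemma \ref{extra}(ii) it vanishes for every $n$. Taking $n=0$ gives $v=A_hu$, so $A_hu$ is fixed by every $h(n)$. On the other hand, $A_h$ is the identity on the common fixed space of the $h(n)$, and it preserves the orthogonal complement of that space. Hence $A_h=E_h$. The last assertion follows from Theorem \ref{vdc} and Lemma \ref{basic}(iii).
\end{proof}

This yields the Furstenberg--S\'ark\"ozy theorem, with the optimal lower bound, for two-sided sequences in any group.

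\begin{teo}
\label{recurrence}
For all $d$ and $\varepsilon>0$ there is an $N$ with the following property. If $h:\Z\to U(\HH)$ has two-sided degree $\le d$, $h(0)=1$ and $\|u\|\le1$, then
$$\operatorname{Re}\langle h(n)u,u\rangle>\|E_hu\|^2-\varepsilon$$
for some $1\le n\le N$. In particular, if the $h(n)$ are invertible measure preserving transformations of a probability space $(X,\mu)$ and $B\subset X$ is measurable, then $\mu(B\cap h(n)B)>\mu(B)^2-\varepsilon$ for some $1\le n\le N$.
\end{teo}

\begin{proof}
Suppose that $(\HH_k,h_k,u_k)$ is a counterexample with $N=k$, for every $k$. Let $F_k$ be the largest factorial not exceeding $\sqrt k$. Then $x\mapsto(xF_k)_k$ defines a homomorphism $\Q\to\Z^{\UU}$. So $h(x):=(h_k(xF_k))_k$ is a map of two-sided degree $\le d$ from $\Q$ to the unitary group of the ultraproduct of the $\HH_k$.

\medskip
Let $u=(u_k)$. The vector $(E_{h_k}u_k)$ is fixed by every $h(x)$, and hence $\|E_hu\|\ge\lim_{\UU}\|E_{h_k}u_k\|$. If $x>0$ then $1\le xF_k\le k$ for large $k$, so
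$$\operatorname{Re}\langle h(x)u,u\rangle\le\|E_hu\|^2-\varepsilon.$$
Averaging along a F{\o}lner sequence of positive rationals contradicts Theorem \ref{weyl}. For the last assertion take $u=\mathbf 1_B$, and note that constant functions are fixed.
\end{proof}

The first assertion of Theorem \ref{recurrence} fails for sequences that are only left polynomial (Example \ref{negative}). We do not know whether every left polynomial sequence of measure preserving transformations with $g(0)=1$ is recurrent. Nor do we know whether a two-sided sequence with $h(0)=1$ must generate a nilpotent group.

\medskip
We end with a concrete class of averages covered by Theorem \ref{main}.

\begin{coro}
\label{normalizer}
Let $G$ be a nilpotent group of unitary operators on $\HH$, and let $U$ be any unitary operator with $UGU^{-1}=G$. Then for all $T_1,\ldots,T_l\in G$, all integer valued polynomials $p_1,\ldots,p_l$ and all $u\in\HH$, the averages
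$$\frac1N\sum_{n=1}^NU^nT_1^{p_1(n)}\cdots T_l^{p_l(n)}u$$
converge in norm.
\end{coro}

\begin{proof}
We use the following result of Leibman (\cite[\S3]{L1}; see also \cite[\S4]{W}). The sequence $k(n)=T_1^{p_1(n)}\cdots T_l^{p_l(n)}$ belongs to a group of $G$-valued sequences, all of left degree at most some $D$, which is preserved by translations and by automorphisms of $G$. One can take the sequences of vector degree at most $\overline d$, for a suitable superadditive $\overline d$. For $g(n):=U^nk(n)$ we have
$$L_mg(n)=k(n)^{-1}\cdot\big(U^mk(n+m)U^{-m}\big)\cdot U^m,$$
which therefore has left degree $\le D$. So $g$ is left polynomial.
\end{proof}

For instance, let $T$ be an invertible measure preserving transformation and let $G$ consist of the unimodular multiplication operators. Writing $e(x):=e^{2\pi ix}$, we find that
$$\frac1N\sum_{n=1}^Ne\big(n\,\theta_1(T^nx)+\ldots+n^l\,\theta_l(T^nx)\big)f(T^nx)$$
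converges in $L^2$, for every $f\in L^2$ and arbitrary real measurable functions $\theta_1,\ldots,\theta_l$.

\appendix
\section{Some examples}

\begin{ej}
\label{lamp}
We first show that a left polynomial sequence need not be right polynomial. This is a form of the lamplighter example of \cite{DI}. On $L^2(\T^{\Z})$ let $M_j$ be multiplication by $e(x_j)$, and let $U$ be the shift with $UM_jU^{-1}=M_{j+1}$. Put $g(n):=U^nM_0^n$. Then
\begin{equation}
\label{lampderivative}
L_mg(n)=(M_0^{-1}M_m)^n\,M_m^mU^m,
\end{equation}
which has left degree $\le1$. So $g$ has left degree $\le2$. On the other hand,
$$R_1g(n)=M_n^{-1}U^{-1},\qquad R_1R_1g(n)=M_n^{-1}M_{n+1}.$$
Each further application of $R_1$ gives multiplication by a nontrivial character, so $g$ is not right polynomial.
\end{ej}

\begin{ej}
\label{negative}
The limit $A_g$ need not be a positive operator, even after passing to a subgroup of $\Z$. On $L^2(\T^2)$ let $Uf(y,\theta):=f(y,\theta+y)$. Let $M$ be multiplication by $e(-\kappa(\theta)y)$, where $\kappa=1$ on $(1/3,2/3)$ and $\kappa=2$ elsewhere. The conjugates of $M$ by powers of $U$ commute with each other. So the computation (\ref{lampderivative}) shows that $g(n):=U^nM^n$ has left degree $\le2$, and clearly $g(0)=1$.

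\medskip
Take $u(y,\theta):=2+e(\theta)$. For every $n\ne0$, the substitution $t=ny$ gives
\begin{align*}
\langle g(n)u,u\rangle&=\int_{\T}\int_{\T}e(-\kappa(\theta)t)\,\big(2+e(\theta)\big)\big(2+e(t-\theta)\big)\,dt\,d\theta\\
&=\int_{1/3}^{2/3}\big(1+2e(-\theta)\big)\,d\theta=\frac13-\frac{\sqrt3}{\pi}<0.
\end{align*}
\end{ej}

\begin{ej}
\label{onestep}
Finally, it is not enough in Theorem \ref{main} to assume that a power of $L_1$ annihilates $g$. Let $(\epsilon_j)_{j\in\Z}$ be any sequence of signs. Define unitary operators on $\ell^2(\Z)$ by $b\delta_j:=\delta_{j+1}$ and $\beta\delta_{j+1}:=\epsilon_j\delta_j$. On $\ell^2(\Z)\oplus\ell^2(\Z)$ put
$$a(x,y):=(bx,b^{-1}y),\qquad c(x,y):=(y,\beta x).$$
Define $g$ by $g(0)=1$ and $g(n+1)=g(n)\,c\,a^n$. Then $L_1g(n)=ca^n$ and $L_1L_1g\equiv a$, so $L_1^3g\equiv1$.

\medskip
Let $u:=(\delta_0,0)$. For every $j$,
$$ca^{2j}\,ca^{2j+1}u=(b^{-2j}\beta\,b^{2j+1}\delta_0,0)=\epsilon_{2j}u.$$
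Hence $g(2k)u=\epsilon_0\epsilon_2\cdots\epsilon_{2k-2}\,u$ for $k\ge1$, while $g(2k+1)u$ lies in the second summand. So $\langle g(n)u,u\rangle$ vanishes for odd $n$, and it can be any prescribed sequence of signs for even $n>0$. For a suitable choice of signs its Ces\`aro averages diverge.
\end{ej}

\begin{thebibliography}{99}

\bibitem{BFM} V. Bergelson, H. Furstenberg and R. McCutcheon, \emph{IP-sets and polynomial recurrence}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 963--974.

\bibitem{BL} V. Bergelson and A. Leibman, \emph{A nilpotent Roth theorem}, Invent. Math. \textbf{147} (2002), 429--470.

\bibitem{DI} E. Due\~nez and J. Iovino, \emph{Model theory and metric convergence II: Averages of unitary polynomial actions}, arXiv preprint.

\bibitem{Fur} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

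\bibitem{JT} A. Jamneshan and A. Thom, \emph{Quadratic maps between non-abelian groups}, arXiv preprint.

\bibitem{L0} A. Leibman, \emph{Polynomial sequences in groups}, J. Algebra \textbf{201} (1998), 189--206.

\bibitem{L1} A. Leibman, \emph{Polynomial mappings of groups}, Israel J. Math. \textbf{129} (2002), 29--60.

\bibitem{OA} OpenAI, \emph{Pointwise multiple ergodic averages for mixing transformations}, preprint (2026), github.com/openai/math.

\bibitem{Sar} A. S\'ark\"ozy, \emph{On difference sets of sequences of integers I}, Acta Math. Acad. Sci. Hungar. \textbf{31} (1978), 125--149.

\bibitem{Song} H. Song, \emph{Pointwise ergodic theorems on nilpotent groups of arbitrary step}, arXiv:2612.34171 (2026).

\bibitem{Sz} E. Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. \textbf{27} (1975), 199--245.

\bibitem{W} M. N. Walsh, \emph{Norm convergence of nilpotent ergodic averages}, Ann. of Math. (2) \textbf{175} (2012), 1667--1688.

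\end{thebibliography}

\end{document}
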